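\documentclass[12pt]{amsart}

\usepackage{amssymb,a4wide,hyperref}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\sqr}{{\operatorname{sqr}}}
\newcommand{\temp}{{\operatorname{temp}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\bs}{\backslash}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Wh}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Root numbers, distinction and Parseval's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct local proof of the theorem of Matringe and Offen that, for a quadratic extension of $p$-adic fields, two irreducible distinguished representations of general linear groups have Rankin--Selberg root number one. The tempered case is obtained from Parseval's identity on a vector space and a change of variables. Neither the cuspidal case nor any description of the distinguished discrete series is assumed.
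\end{abstract}

\maketitle

\section{Introduction}
This note concerns the effect of Galois distinction on the local constants of pairs.

Throughout, $F$ is a $p$-adic field, $E$ is a quadratic extension of $F$, and $\psi\ne1$ is a character of the additive group $E/F$. We say that a smooth representation $\pi$ of $\GL_n(E)$ is distinguished when $\Hom_{\GL_n(F)}(\pi,\C)\neq0$.

Ok proved in his thesis \cite{Ok} that $\gamma(1/2,\pi,\tau,\psi)=1$ when $\pi$ and $\tau$ are cuspidal and distinguished, and he expected the same for tempered representations. After work of Offen \cite{Off}, the following general statement, conjectured by Anandavardhanan \cite[Conjecture 5.1]{Ana}, was established by Matringe and Offen \cite{MO}. Our purpose is to give a simpler proof of it (see Theorem \ref{thm: main}).

\begin{theorem}\label{thm: intro}
For all $n,m\ge1$ and all irreducible distinguished representations $\pi$ of $\GL_n(E)$ and $\tau$ of $\GL_m(E)$,
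\[
\epsilon(1/2,\pi,\tau,\psi)=1.
\]
\end{theorem}

The proof in \cite{MO} descends to discrete series by a result of Gurevich \cite{Gur}, and then combines three theorems. The first is Ok's. The second is the dichotomy for conjugate self-dual discrete series \cite{Kab,AKT}. The third determines, in terms of $k$ and $\rho$, which generalized Steinberg representations $\St_k(\rho)$ are distinguished \cite{AR,Mat09}. The last two come from the theory of Asai $L$-functions and depend on global arguments. The later paper \cite{Mat24} refers to \cite{MO} for Theorem \ref{thm: intro}. One can also pass to Langlands parameters and apply \cite[Proposition 5.2]{GGP}, but the same theory of Asai $L$-functions is then used to see that the parameters are conjugate-orthogonal.

We use none of these three theorems. They are replaced by one formula. If $\pi$ and $\tau$ are tempered distinguished representations of $\GL_{n+1}(E)$ and $\GL_n(E)$, then their zeta integrals satisfy
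\begin{equation}\label{eq: intro}
\Psi(1/2,W,W')=\int_{\GL_n(F)\bs\GL_n(E)}W^\flat(g)\,W'^\flat(g)\,dg,
\end{equation}
where $\flat$ denotes integration over the $F$-points of the mirabolic subgroup. On the right hand side the functional equation becomes the substitution $g\mapsto{}^tg^{-1}$, so its constant is $1$.

The idea of moving the zeta integral to the symmetric space is Ok's (see also \cite{Off}). He applied Fourier inversion to compactly supported functions, which suits cuspidal representations. For the converse problem, Matringe \cite{Mat24} carried Ok's method to discrete series by means of Harish-Chandra Schwartz spaces. Two observations make the tempered case of Theorem \ref{thm: intro} short. First, if Fourier inversion is replaced by Parseval's identity, then the integrands are positive and convergence on the symmetric space is automatic. Such column by column arguments are familiar from \cite[Appendix A]{FLO} and \cite[Lemma 4.4]{LM}, and a related unfolding for the present symmetric space appears in \cite{BP}. Second, the identity behind \eqref{eq: intro} itself forces $\flat$ to commute with $g\mapsto{}^tg^{-1}$, with no sign. Anandavardhanan and Matringe \cite[Theorem 1.2]{AM} deduced this commutation from Theorem \ref{thm: intro}. We argue in the opposite direction.

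The paper is arranged as follows. Section \ref{sec: prelim} recalls the general theory that we use: Rankin--Selberg factors, Bernstein--Zelevinsky theory and the growth of tempered Whittaker functions. About distinction we quote only Flicker's relation $\pi^\sigma\simeq\pi^\vee$ and the geometric lemma. Three further known facts, among them the part of Gurevich's result that we need, are proved in a paragraph each. Section \ref{sec: parseval} contains the Parseval identity, and the theorem is deduced in Section \ref{sec: root}.

\section{Notation and Preliminaries}\label{sec: prelim}

Write $G_n=\GL_n(E)$, $H_n=\GL_n(F)$, $\nu=\abs{\det}_E$ and $g^\iota={}^tg^{-1}$. Thus $\nu^{1/2}=\abs{\det}_F$ on $H_n$. Let $\sigma$ be the Galois involution, and set $Q^\sigma=Q\cap H_n$ for $Q\subseteq G_n$. Let $B_n$ be the upper triangular Borel subgroup, $U_n$ its unipotent radical, $K_n$ the standard maximal compact subgroup, and $P_n$ the stabilizer of the row vector $e_n=(0,\dots,0,1)$. For $k<n$ we place $G_k$ in the upper left corner of $G_n$. Then
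\[
P_{k+1}=G_k\ltimes v(E^k),\qquad v(y)=\begin{pmatrix}I_k&y\\0&1\end{pmatrix}.
\]

The modulus character of a group $Q$ is denoted by $\Delta_Q$. We have $\Delta_{P_k^\sigma}=\nu^{1/2}$, and $\Delta_{Q^\sigma}=\Delta_Q^{1/2}$ on $Q^\sigma$ when $Q$ is a standard parabolic subgroup. For closed subgroups $Q\subseteq R$, the symbol $\int_{Q\bs R}$ is the right invariant integral of functions that transform on the left under $Q$ by $\Delta_Q\Delta_R^{-1}$. We identify $U_{k+1}^\sigma\bs P_{k+1}^\sigma$ with $U_k^\sigma\bs H_k$, measures included. The sign $\doteq$ means equality up to a positive constant that does not depend on the functions involved. If $Q\subseteq R\subseteq S$ and $S$ is unimodular, integration in stages reads
\begin{equation}\label{eq: stages}
\int_{Q\bs S}f(g)\,dg\doteq\int_{R\bs S}\int_{Q\bs R}f(rg)\Delta_R(r)^{-1}\,dr\,dg
\end{equation}
for $f$ non-negative or integrable.

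Representations are smooth and complex. Let $\Pi(n)$ be the set of classes of irreducible representations of $G_n$ and $\Pi=\bigcup_{n\ge1}\Pi(n)$. The subscripts $\temp$ and $\sqr$ indicate the tempered and the essentially square integrable classes. We write $\times$ for normalized parabolic induction, $\one$ for the trivial character of $G_1$, and $\pi^*=(\pi^\sigma)^\vee$.

We recall some facts from \cite[\S9]{Zel}. Each $\delta\in\Pi_\sqr$ is the irreducible quotient of $\nu^a\rho\times\nu^{a+1}\rho\times\cdots\times\nu^b\rho$, for a unitary cuspidal $\rho$ and real numbers $a=a(\delta)\le b=b(\delta)$. One has $b(\delta^*)=-a(\delta)$. A non-zero normalized Jacquet module of $\delta$ along a standard parabolic subgroup is a tensor product of elements of $\Pi_\sqr$. These are obtained by cutting the segment $a,a+1,\dots,b$ into consecutive pieces, listed from the highest to the lowest. Every $\pi\in\Pi$ is the Langlands quotient of a standard module $\lambda(\pi)=\delta_1\times\cdots\times\delta_r$ with $\delta_i\in\Pi_\sqr$. The factors may be put in any order in which none precedes a later one in the sense of \cite{Zel}, so we always take
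\begin{equation}\label{eq: order}
b(\delta_1)\ge\cdots\ge b(\delta_r).
\end{equation}
The elements of $\Pi_\temp$ are exactly the products of unitary elements of $\Pi_\sqr$. They are generic, and we write $\Wh(\pi,\psi)$ for the Whittaker model with respect to the character $u\mapsto\psi(\sum_iu_{i,i+1})$ of $U_n$, also denoted by $\psi$.

The local factors are those of \cite{JPSS}. They are symmetric in the two representations. If $\lambda(\pi)=\delta_1\times\cdots\times\delta_r$ and $\lambda(\tau)=\delta'_1\times\cdots\times\delta'_{r'}$, then by \cite[Theorem 3.1 and \S9]{JPSS}
\begin{equation}\label{eq: mult}
\epsilon(s,\pi,\tau,\psi)=\prod_{i,j}\epsilon(s,\delta_i,\delta'_j,\psi).
\end{equation}
Since $\psi^\sigma=\psi^{-1}$, transport of structure and the relation $\epsilon(s,\pi,\tau,\psi)\epsilon(1-s,\pi^\vee,\tau^\vee,\psi^{-1})=1$ give
\begin{equation}\label{eq: dual}
L(s,\pi^\vee,\tau^\vee)=L(s,\pi^*,\tau^*),\qquad \epsilon(s,\pi,\tau,\psi)\,\epsilon(1-s,\pi^*,\tau^*,\psi)=1.
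\end{equation}
For generic $\pi\in\Pi(n+1)$ and $\tau\in\Pi(n)$, the zeta integrals
\[
\Psi(s,W,W')=\int_{U_n\bs G_n}W(g)W'(g)\nu(g)^{s-1/2}\,dg,\qquad W\in\Wh(\pi,\psi),\ W'\in\Wh(\tau,\psi^{-1}),
\]
span $L(s,\pi,\tau)\C[q^{s},q^{-s}]$, where $q$ is the residual cardinality of $E$. They satisfy
\begin{equation}\label{eq: fe}
\frac{\Psi(1-s,\widetilde W,\widetilde{W'})}{L(1-s,\pi^\vee,\tau^\vee)}=c_\tau(-1)^n\,\epsilon(s,\pi,\tau,\psi)\,\frac{\Psi(s,W,W')}{L(s,\pi,\tau)}
\end{equation}
(see \cite[Theorem 2.7]{JPSS}). Here $c_\tau$ is the central character, and for a function $f$ on $G_k$ we put $\widetilde f(g)=f(w_kg^\iota)$, with $w_k$ the antidiagonal permutation matrix. The map $W\mapsto\widetilde W$ sends $\Wh(\pi,\psi)$ onto $\Wh(\pi^\vee,\psi^{-1})$.

\subsection{Tempered Whittaker functions}
Let $\xi$ be a function on $G_n$ which is right invariant under an open subgroup and satisfies $\xi(ug)=\psi(u)\xi(g)$ for $u\in U_n$. For $t=\diag(t_1,\dots,t_n)$ and $\kappa\in K_n$, these two properties give a constant $C$ such that
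\begin{equation}\label{eq: cone}
\xi(t\kappa)\ne0\quad\Longrightarrow\quad\abs{t_i/t_{i+1}}\le C\ \text{ for all }i<n.
\end{equation}
Let $\T_n(\psi)$ be the space of those $\xi$ which satisfy, for some $d$,
\[
\abs{\xi(t\kappa)}\ll\Delta_{B_n}(t)^{1/2}\,l(t)^d,\qquad l(t)=1+\sum_i\bigl|\log\abs{t_i}\bigr|.
\]
Let $\T_n^0(\psi)$ be the subspace of functions on whose support $e_ng$ is bounded. Both spaces are stable under right translation. It is standard that $\Wh(\pi,\psi)\subseteq\T_n(\psi)$ for $\pi\in\Pi_\temp(n)$; see for instance \cite[Lemma 2.8.1]{BP}. (On the region in \eqref{eq: cone} a Whittaker function agrees with a matrix coefficient, so this is Harish-Chandra's estimate.)

\begin{lemma}\label{lem: conv}
\begin{enumerate}
\item\label{part: res} If $\xi\in\T_{n+1}(\psi)$, then $\nu^{-1/2}\xi|_{G_n}\in\T_n^0(\psi)$.
\item\label{part: conv} If $\xi\in\T_n^0(\psi)$, $\xi'\in\T_n(\psi^{-1})$ and $\alpha>0$, then $\int_{U_n^\sigma\bs H_n}\abs{\xi}\nu^\alpha$ and $\int_{U_n\bs G_n}\abs{\xi\xi'}\nu^\alpha$ are finite.
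\end{enumerate}
\end{lemma}
\begin{proof}
The first part follows from \eqref{eq: cone} and the equality $\Delta_{B_{n+1}}=\nu\Delta_{B_n}$ on $B_n$. In the second, all $\abs{t_i}$ are bounded on the support of $\xi$. By the Iwasawa decomposition, each integral is dominated by the integral of $\nu(t)^\alpha l(t)^d$, for some $d$, over a region $\abs{t_1},\dots,\abs{t_n}\le C'$ in $(F^\times)^n$ or $(E^\times)^n$. This is finite.
\end{proof}

In particular, for $\xi\in\T_n(\psi)$ the integral
\[
\xi^\flat(g)=\int_{U_n^\sigma\bs P_n^\sigma}\xi(pg)\,dp,\qquad g\in G_n,
\]
which goes back to Flicker \cite{Fli88}, converges absolutely. It is left $P_n^\sigma$-invariant.

\subsection{Distinguished representations}
We quote two facts. The first is \cite[Proposition 12]{Fli91}:
\begin{equation}\label{eq: flicker}
\text{if $\pi\in\Pi$ is distinguished, then $\pi^*\simeq\pi$.}
\end{equation}
In that case $\pi^\vee\simeq\pi^\sigma$ is distinguished too. The second is the geometric lemma, that is, Mackey theory for the orbits of $H_n$ on a flag variety; see \cite[Proposition 20]{JLR} and \cite[\S2.1]{Gur}. The matrix in the statement records the relative position of a flag and its Galois conjugate.

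\begin{lemma}\label{lem: geom}
Let $\delta_i\in\Pi_\sqr(n_i)$, and suppose that $\delta_1\times\cdots\times\delta_r$ is distinguished. Then there is a symmetric matrix $(n_{ij})$ of non-negative integers, with row sums $n_i$, such that each $\delta_i$ has a non-zero Jacquet module $\delta_{i1}\otimes\cdots\otimes\delta_{ir}$ of type $(n_{i1},\dots,n_{ir})$, each $\delta_{ii}$ is distinguished, and $\delta_{ji}\simeq\delta_{ij}^*$ for $i\ne j$. Factors with $n_{ij}=0$ are omitted. \qed
\end{lemma}

The next three lemmas are known, and we include their proofs. The first is due to Gurevich \cite[Proposition 3.4]{Gur}, as is the use of the order \eqref{eq: order} to prove it.

\begin{lemma}\label{lem: pairing}
Let $\pi\in\Pi$ be distinguished and $\lambda(\pi)=\delta_1\times\cdots\times\delta_r$. There is an involution $w$ of $\{1,\dots,r\}$ such that $\delta_{w(i)}\simeq\delta_i^*$ for all $i$, and $\delta_i$ is distinguished if $w(i)=i$.
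\end{lemma}
\begin{proof}
As $\pi$ is a quotient of $\lambda(\pi)$, Lemma \ref{lem: geom} applies. By \eqref{eq: flicker} we have $\delta_{ji}\simeq\delta_{ij}^*$ also for $i=j$. It suffices to show that each row of $(n_{ij})$ has only one non-zero entry.

If $n_{1j}\neq0$, then $\delta_{j1}$ is the highest piece of $\delta_j$, so $b(\delta_j)=b(\delta_{j1})=-a(\delta_{1j})$. As $j$ runs over such indices, the right hand side strictly increases, while the left hand side does not increase. So there is exactly one such $j$. For this $j$ we have $\delta_{1j}=\delta_1$, whence $a(\delta_{j1})=-b(\delta_1)$. If $n_{jk}\ne0$ for some $k>1$, then
\[
b(\delta_k)\ge b(\delta_{kj})=-a(\delta_{jk})>-a(\delta_{j1})=b(\delta_1),
\]
contrary to \eqref{eq: order}. Hence the rows and columns indexed by $1$ and $j$ have no non-zero entries other than $n_{1j}$ and $n_{j1}$. Delete them and repeat the argument.
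\end{proof}

The second is the main result of \cite{AKT}, and the argument follows \cite{Kab,AKT}.

\begin{lemma}\label{lem: inv}
If $\pi\in\Pi_\temp(n)$, then $\dim\Hom_{P_n^\sigma}(\pi,\C)\le1$. Consequently, if $\pi$ is also distinguished, then $W^\flat$ is left $H_n$-invariant for every $W\in\Wh(\pi,\psi)$.
\end{lemma}
\begin{proof}
By \cite[\S3.5]{BZ}, $\pi|_{P_n}$ has a filtration with quotients $(\Phi^+)^{j-1}\Psi^+(\pi^{(j)})$, $1\le j\le n$. Here the derivative $\pi^{(j)}$ is a representation of $G_{n-j}$ of finite length, and $\dim\pi^{(n)}=1$. For a representation $\rho$ of $G_k$, $\Psi^+\rho$ is the inflation of $\nu^{1/2}\rho$ to $P_{k+1}$. For a representation $\rho$ of $P_k$, $\Phi^+\rho$ is the unnormalized compact induction $\ind_{P_k}^{G_k}(\nu^{1/2}\rho)$, on which $v(y)$ acts as multiplication by the function $g\mapsto\psi(e_kgy)$.

The character $y\mapsto\psi(e_kgy)$ is trivial on $F^k$ exactly when $e_kg\in F^k$, that is, when $g\in P_kH_k$. So restriction to $H_k$ identifies the $v(F^k)$-coinvariants of $\Phi^+\rho$ with $\ind_{P_k^\sigma}^{H_k}(\nu^{1/2}\rho)$. Since $\Delta_{P_k^\sigma}=\nu^{1/2}$, Frobenius reciprocity gives $\Hom_{P_{k+1}^\sigma}(\Phi^+\rho,\C)\simeq\Hom_{P_k^\sigma}(\rho,\C)$. The space of $P_n^\sigma$-invariant forms on the $j$-th quotient is therefore $\Hom_{H_{n-j}}(\nu^{1/2}\pi^{(j)},\C)$.

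Derivatives shorten a segment from its lower end \cite[Proposition 9.6]{Zel} and obey the Leibniz rule \cite[\S4]{BZ}. Hence for $j<n$ the central characters of the constituents of $\pi^{(j)}$ have absolute value $\abs{\cdot}^\alpha$ with $\alpha\ge0$. The centre of $H_{n-j}$ thus acts non-trivially on every constituent of $\nu^{1/2}\pi^{(j)}$, and only $j=n$ contributes. This proves the bound. If $\pi$ is distinguished, it follows that every $P_n^\sigma$-invariant form, and in particular $W\mapsto W^\flat(1)$, is $H_n$-invariant.
\end{proof}

The third is a case of \cite[Lemma 6.4]{Off}.

\begin{lemma}\label{lem: pad}
If $\pi\in\Pi_\temp(n)$ is distinguished, then so is $\pi\times\one\in\Pi_\temp(n+1)$.
\end{lemma}
\begin{proof}
Let $\ell\ne0$ be an $H_n$-invariant form on $\pi$, and $Q$ the standard parabolic subgroup of type $(n,1)$. As $\Delta_{Q^\sigma}=\Delta_Q^{1/2}$, the invariant form $f\mapsto\int_{Q^\sigma\bs H_{n+1}}\ell(f(h))\,dh$ is defined on $\pi\times\one$. It is non-zero because $Q^\sigma\bs H_{n+1}$ is closed in $Q\bs G_{n+1}$, so that every smooth section over it extends.
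\end{proof}

\section{A Parseval identity for Whittaker functions}\label{sec: parseval}

We begin with a statement about functions, in which no representation appears.

\begin{lemma}\label{lem: parseval}
For $\xi\in\T_n^0(\psi)$ and $\xi'\in\T_n(\psi^{-1})$ we have
\[
\int_{U_n\bs G_n}\xi\,\xi'\,\nu^{1/2}\doteq\int_{P_n^\sigma\bs G_n}\xi^\flat\,\xi'^\flat\,\nu^{1/2},
\]
and both integrals converge absolutely.
\end{lemma}
\begin{proof}
Neither integrand changes if we multiply $\xi'(g)$ by the characteristic function of a large ball evaluated at $e_ng$. So we may assume that $\xi'\in\T_n^0(\psi^{-1})$. By polarization and the Cauchy--Schwarz inequality, we may then assume that $\xi'=\overline\xi$. The left hand side is finite by Lemma \ref{lem: conv}.

For $1\le k\le n$ let $N_k$ be the group of matrices in $U_n$ with upper left block $I_k$. Put $Q_k=P_k^\sigma N_k$, so that $\Delta_{Q_k}=\nu^{n-k+1/2}$. Define
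\[
\xi_k(g)=\int_{U_k^\sigma\bs P_k^\sigma}\xi(pg)\,\nu(p)^{(k-n)/2}\,dp.
\]
For $k>1$ this converges absolutely by Lemma \ref{lem: conv}: restrict step by step to $G_{k-1}$ and take $\alpha=1/2$. Since $P_k$ normalizes $N_k$ and fixes $\psi|_{N_k}$, we have $\xi_k(pug)=\nu(p)^{(n-k)/2}\psi(u)\xi_k(g)$ for $p\in P_k^\sigma$ and $u\in N_k$. Therefore
\[
J_k=\int_{Q_k\bs G_n}\abs{\xi_k}^2\nu^{1/2}\in[0,\infty]
\]
is defined. The two sides of the lemma are $J_1$ and $J_n$, so it suffices to show that $J_k\doteq J_{k+1}$ for $k<n$.

Both $Q_k$ and $Q_{k+1}$ lie in $R=H_kN_k$, and
\[
\Delta_R=\nu^{n-k},\qquad Q_k\bs R=P_k^\sigma\bs H_k,\qquad Q_{k+1}\bs R=v(F^k)\bs v(E^k).
\]
The map $h\mapsto x=e_kh$ identifies $P_k^\sigma\bs H_k$ with $F^k\setminus\{0\}$, and $\nu(h)^{1/2}dh$ with an additive Haar measure $dx$. For $g\in G_n$ define a function $\phi_g$ on $F^k\setminus\{0\}$ by
\[
\phi_g(e_kh)=\xi_k(hg)\,\nu(h)^{(k-n)/2},\qquad h\in H_k.
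\]
Applying \eqref{eq: stages} with the intermediate group $R$ gives
\begin{align*}
J_k&\doteq\int_{R\bs G_n}\nu(g)^{1/2}\int_{F^k}\abs{\phi_g(x)}^2dx\,dg,\\
J_{k+1}&\doteq\int_{R\bs G_n}\nu(g)^{1/2}\int_{(E/F)^k}\abs{\xi_{k+1}(v(y)g)}^2dy\,dg.
\end{align*}
Now $hv(y)=v(hy)h$. Applying \eqref{eq: stages} to $U_k^\sigma\subseteq P_k^\sigma\subseteq H_k$ we get
\[
\xi_{k+1}(v(y)g)=\int_{U_k^\sigma\bs H_k}\psi(e_khy)\,\xi(hg)\,\nu(h)^{(k+1-n)/2}\,dh\doteq\int_{F^k}\phi_g(x)\psi(xy)\,dx,
\]
with absolute convergence. The pairing $\psi(xy)$ makes $(E/F)^k$ the dual group of $F^k$. So $y\mapsto\xi_{k+1}(v(y)g)$ is the Fourier transform of the integrable function $\phi_g$, and Parseval's identity gives $J_k\doteq J_{k+1}$.
\end{proof}

\begin{proposition}\label{prop: unfold}
The measure on $H_n\bs G_n$ can be normalized so that the following holds, both for $\psi$ and for $\psi^{-1}$. If $\tau\in\Pi_\temp(n)$ is distinguished, $W\in\Wh(\tau,\psi^{-1})$ and $\xi\in\nu^{1/2}\T_n^0(\psi)$, then
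\begin{equation}\label{eq: unfold}
\int_{U_n\bs G_n}\xi(g)W(g)\,dg=\int_{H_n\bs G_n}\Bigl(\int_{U_n^\sigma\bs H_n}\xi(hg)\,dh\Bigr)W^\flat(g)\,dg,
\end{equation}
each integral being absolutely convergent.
\end{proposition}
\begin{proof}
By Lemma \ref{lem: parseval} for $\nu^{-1/2}\xi$ and $W$,
\[
\int_{U_n\bs G_n}\xi W\doteq\int_{P_n^\sigma\bs G_n}\Bigl(\int_{U_n^\sigma\bs P_n^\sigma}\xi(pg)\nu(p)^{-1/2}\,dp\Bigr)W^\flat(g)\,dg.
\]
On the right, integrate first over $P_n^\sigma\bs H_n$. The factor $W^\flat$ comes out by Lemma \ref{lem: inv}. By \eqref{eq: stages}, what remains is the inner integral of \eqref{eq: unfold}, which converges absolutely by Lemma \ref{lem: conv}. This proves \eqref{eq: unfold} up to a positive constant. Complex conjugation shows that the constant is the same for $\psi^{-1}$, and we absorb it in the measure.
\end{proof}

The map $g\mapsto w_ng^\iota$ induces involutions of $U_n\bs G_n$, $U_n^\sigma\bs H_n$ and $H_n\bs G_n$, the last of which is $g\mapsto g^\iota$. Each multiplies the invariant measure by a positive number of square $1$, and so preserves it.

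\begin{corollary}\label{cor: sign}
If $\tau\in\Pi_\temp(n)$ is distinguished and $W\in\Wh(\tau,\psi^{\pm1})$, then $(\widetilde W)^\flat(g)=W^\flat(g^\iota)$ for all $g\in G_n$.
\end{corollary}
\begin{proof}
By symmetry it is enough to treat $\Wh(\tau,\psi^{-1})$. Choose $W_0$ in this space, and $\xi$ of compact support modulo $U_n$, such that $I=\int_{U_n\bs G_n}\xi W_0\ne0$. By \eqref{eq: unfold}, the form $W\mapsto W^\flat(1)$ is non-zero. The map $W\mapsto\widetilde W$ turns right translation by $g$ into right translation by $g^\iota$. So Lemma \ref{lem: inv} for $\tau^\vee$ shows that $W\mapsto(\widetilde W)^\flat(1)$ is $H_n$-invariant, and Lemma \ref{lem: inv} for $\tau$ then gives a constant $c$ with $(\widetilde W)^\flat(g)=c\,W^\flat(g^\iota)$ for all $W$ and $g$. Applying \eqref{eq: unfold} to $(\widetilde\xi,\widetilde{W_0})$ and then to $(\xi,W_0)$, we find
\[
I=\int_{U_n\bs G_n}\widetilde\xi\,\widetilde{W_0}=c\int_{H_n\bs G_n}\Bigl(\int_{U_n^\sigma\bs H_n}\xi(hg^\iota)\,dh\Bigr)W_0^\flat(g^\iota)\,dg=c\,I.
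\]
Hence $c=1$.
\end{proof}

\section{The local root number of a distinguished pair}\label{sec: root}

In this section we abbreviate $\epsilon(1/2,\pi,\tau,\psi)$ to $\epsilon(\pi,\tau)$.

\begin{proposition}\label{prop: temp}
If $\pi,\tau\in\Pi_\temp$ are distinguished, then $\epsilon(\pi,\tau)=1$.
\end{proposition}
\begin{proof}
Suppose first that $\pi\in\Pi(n+1)$ and $\tau\in\Pi(n)$. By Lemma \ref{lem: conv}, the zeta integrals of $(\pi,\tau)$ and of $(\pi^\vee,\tau^\vee)$ converge absolutely for $\Re s>0$. The function $L(s,\pi,\tau)$ is a finite sum of zeta integrals and has no zeros. It is therefore finite at $1/2$, and $\Psi(1/2,W,W')\ne0$ for some $W$ and $W'$. By Lemma \ref{lem: conv}\eqref{part: res} we may take $\xi=W|_{G_n}$ in Proposition \ref{prop: unfold}. The inner integral is then $W^\flat(g)$, so
\[
\Psi(1/2,W,W')=\int_{H_n\bs G_n}W^\flat(g)\,W'^\flat(g)\,dg.
\]
The same formula for $(\pi^\vee,\tau^\vee)$, together with Corollary \ref{cor: sign}, gives
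\[
\Psi(1/2,\widetilde W,\widetilde{W'})=\int_{H_n\bs G_n}W^\flat(g^\iota)\,W'^\flat(g^\iota)\,dg=\Psi(1/2,W,W').
\]
Put $s=1/2$ in \eqref{eq: fe}. The two $L$-values agree by \eqref{eq: dual} and \eqref{eq: flicker}, and $c_\tau(-1)=1$ because $-I_n\in H_n$. Hence $\epsilon(\pi,\tau)=1$.

Now let $\pi\in\Pi(n)$ and $\tau\in\Pi(m)$, with $n$ and $m$ arbitrary. Write $\pi_j$ for the product of $\pi$ with $j$ copies of $\one$. It is tempered and distinguished by Lemma \ref{lem: pad}. Tate's root number $\epsilon(\one,\one)$ equals $1$. So the first case and \eqref{eq: mult} give
\begin{equation}\label{eq: pad}
1=\epsilon(\pi_j,\tau_k)=\epsilon(\pi,\tau)\,\epsilon(\pi,\one)^k\,\epsilon(\tau,\one)^j\qquad\text{whenever }n+j=m+k+1.
\end{equation}
Taking $\tau=\one$ and $j=1,2$ we obtain $\epsilon(\pi,\one)^n=\epsilon(\pi,\one)^{n+1}=1$. Thus $\epsilon(\pi,\one)=1$ for every distinguished $\pi\in\Pi_\temp$, and \eqref{eq: pad} reduces to $\epsilon(\pi,\tau)=1$.
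\end{proof}

\begin{theorem}\label{thm: main}
If $\pi,\tau\in\Pi$ are distinguished, then $\epsilon(1/2,\pi,\tau,\psi)=1$.
\end{theorem}
\begin{proof}
Let $w$ and $w'$ be the involutions attached to $\pi$ and $\tau$ by Lemma \ref{lem: pairing}. Group the factors $\epsilon(\delta_i,\delta'_j)$ of \eqref{eq: mult} by the orbits of $(i,j)\mapsto(w(i),w'(j))$. An orbit of size two contributes $\epsilon(\delta_i,\delta'_j)\,\epsilon(\delta_i^*,(\delta'_j)^*)$, which is $1$ by \eqref{eq: dual}. At a fixed point, $\delta_i$ and $\delta'_j$ are distinguished. Their central characters are then trivial on $F^\times$, hence unitary, so both are tempered. This factor is $1$ by Proposition \ref{prop: temp}.
\end{proof}

As in \cite{MO}, the theorem also determines the central value of the gamma factor.

\begin{corollary}
Let $\pi,\tau\in\Pi$ be distinguished, and let $d\ge0$ be the order of the pole of $L(s,\pi,\tau)$ at $s=1/2$. Then $\gamma(1/2,\pi,\tau,\psi)=(-1)^d$.
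\end{corollary}
\begin{proof}
By \eqref{eq: dual} and \eqref{eq: flicker}, $\gamma(s,\pi,\tau,\psi)=\epsilon(s,\pi,\tau,\psi)L(1-s,\pi,\tau)/L(s,\pi,\tau)$. Let $s$ tend to $1/2$.
\end{proof}

\end{document}
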